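# Minimax Sparsity Testing in Additive Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of testing whether an additive regression function of $p$ covariates has at most $s$ nonzero components, against the alternative that it has up to $\Delta$ more. We determine the minimax separation rate, up to universal constants, for all $p,s,\Delta$, all sample sizes, and components in an arbitrary reproducing kernel Hilbert space. The rate was previously known for scalar components and for $s=0$. It is the sum of the signal detection rate and a price for the composite null. In general no single truncation level determines this price: it is a weighted average of univariate detection radii over exponentially growing sample sizes. As an application, we characterize when honest confidence balls can adapt to the number of components.

## 1 Introduction

A sparse additive model writes a function of many covariates as a sum of a few univariate functions [19, 20]. Statistical guarantees for the model are expressed through the number of these functions, so it is natural to ask what the data reveal about that number. The question arises when checking a sparsity assumption, when calibrating a confidence set, and whenever the number of relevant covariates is itself of interest.

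We work in the Gaussian white noise model

$$dY_x=f(x)\,dx+n^{-1/2}dB_x,\qquad x\in[0,1]^p,\qquad f(x)=\sum_{j=1}^pf_j(x_j).$$

Each $f_j$ belongs to the unit ball of a reproducing kernel Hilbert space (RKHS) $\mathcal H$. Let $\mathcal F_s$ be the set of such $f$ with at most $s$ nonzero components. For integers $s\ge0$ and $1\le\Delta\le p-s$, the sparsity testing problem is

$$H_0:f\in\mathcal F_s\qquad\text{against}\qquad H_1:f\in\mathcal F_{s+\Delta}\ \text{ and }\ \inf_{g\in\mathcal F_s}\|f-g\|_2\ge\varepsilon. \tag{1}$$

Two special cases of (1) are understood. The first is signal detection, $s=0$. Ingster and Lepski [13] and Gayraud and Ingster [11] studied it for Sobolev components. Kotekal and Gao [15] obtained the nonasymptotic rate for a general RKHS using thresholded $\chi^2$ statistics, extending results of Baraud [2] and Collier, Comminges and Tsybakov [10]. The second case is that of scalar components. Carpentier and Verzelen [8] found the rate for all $s$ and $\Delta$, and later treated linear regression [9]. They showed that the size of the null matters once $s>\sqrt p$, and they proposed their approach as a guide to inferring complexity in other models.

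For components of dimension larger than one, the literature concentrates on variable selection [5, 6]. Selection requires the components to be detectable one at a time, which is more than (1) needs. To our knowledge, the rate for (1) with $s\ge1$ was not known for Sobolev components, nor even for group sparsity with growing group size.

Our main contribution is the minimax separation rate for (1), with no condition on the parameters or on $\mathcal H$. The test combines thresholded $\chi^2$ statistics, as in [15], with unbiased estimates of polynomials. The lower bound uses moment matching. These general methods go back to [7, 17], and were used for counting problems in [8, 14, 22].

The new difficulty is that different frequencies of a component can be observed with very different relative accuracy. We handle it with two constructions: a polynomial of small *weighted* degree for the upper bound, and a family of priors active at all scales simultaneously for the lower bound.

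Our second contribution concerns adaptation. The test needs no knowledge of $\Delta$ in the range $\Delta\le s\vee\sqrt p$. It also yields a necessary and sufficient condition for the existence of adaptive confidence balls.

### 1.1 Notation

We write $a\lesssim b$ if $a\le Cb$ for a universal constant $C$, and $a\asymp b$ if also $b\lesssim a$. The constants $c,C$ are universal and may change from line to line. The constants $c_\eta,C_\eta$ depend only on $\eta$. For a sequence $\theta$, the vector of its first $m$ entries is $\theta_{\le m}$. Tests may be randomized.

### 1.2 Setup

#### 1.2.1 Parameter space

As usual, the functions in $\mathcal H$ have integral zero. Let $e_k$ and $\mu_1\ge\mu_2\ge\cdots$ be the eigenfunctions and eigenvalues of the kernel. The functions $x\mapsto e_k(x_j)$ are orthonormal, so the model is equivalent to independent observations

$$X_{k,j}\sim N(\theta_{k,j},n^{-1}),\qquad k\ge1,\quad 1\le j\le p.$$

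Every column $\Theta_j$ of $\Theta=(\theta_{k,j})$ lies in the ellipsoid

$$\mathcal E=\Big\{\theta\in\ell^2:\sum_k\theta_k^2/\mu_k\le1\Big\}.$$

We only assume that $(\mu_k)$ is nonincreasing, $\mu_1>0$ and $\mu_k\to0$. The value $\mu_k=0$ forces $\theta_k=0$, and the value $\mu_k=\infty$ leaves $\theta_k$ free.

Let $\mathscr T_s$ be the set of such $\Theta$ with at most $s$ nonzero columns. Put $\lambda_j=\|\Theta_j\|^2$, with ordered values $\lambda_{(1)}\ge\dots\ge\lambda_{(p)}$. The squared distance from $\Theta$ to $\mathscr T_s$ is

$$d_s(\Theta)^2=\sum_{j>s}\lambda_{(j)}.$$

#### 1.2.2 Problem

The minimax risk of (1) is

$$\mathcal R(\varepsilon)=\inf_\varphi\Big\{\sup_{\Theta\in\mathscr T_s}P_\Theta(\varphi=1)+\sup_{\Theta\in\mathscr T_{s+\Delta},\ d_s(\Theta)\ge\varepsilon}P_\Theta(\varphi=0)\Big\}.$$

**Definition 1.** A quantity $\psi$ is the *minimax separation rate* if, for every $\eta\in(0,1)$, there are $c_\eta,C_\eta>0$ with $\mathcal R(c_\eta\psi)\ge1-\eta$ and $\mathcal R(C_\eta\psi)\le\eta$.

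## 2 Minimax rates

Section 2.1 motivates the rate and Section 2.2 defines it. The lower and upper bounds follow in Sections 2.3 and 2.4, and examples in Section 2.5. Throughout,

$$u_\Delta=\log\Big(1+\frac p{\Delta^2}\Big),\qquad L=\log\Big(1+\frac{s^2}p\Big),\qquad \ell=\log\Big(e+\frac s\Delta\Big),\qquad s_*=s\vee\sqrt p .$$

### 2.1 A first guess

Let $\Gamma(n,u)$ be the squared radius at which one component can be detected with error probability $e^{-u}$; it is defined precisely below. The squared detection rate of [15] is $\Delta\Gamma(n,u_\Delta)$. Written in the same terms, the scalar result of [8] reads

$$\Delta\,\Gamma(n,u_\Delta)+(s\wedge\Delta)\Big(\frac{\ell}{L+\ell}\Big)^2\Gamma(n,L+\ell). \tag{2}$$

One might expect (2) to hold for every $\mathcal H$. It does hold for Sobolev spaces, but it fails in general.

Here is the heuristic reason. To count components, one estimates a polynomial in the energy of each component that approximates the indicator of zero. The variance budget allows an effective degree $N\approx L/\ell$.

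Now consider the frequencies that would become detectable with $e^t$ times more data. They carry energy about $\Gamma(ne^t,L+\ell)$. They can still enter the polynomial, but only with degree $N/t$. Their energy is then resolved to within $(t/N)^2\Gamma(ne^t,L+\ell)$. These errors turn out to add up over dyadic $t\le N$, whereas (2) keeps only $t=1$.

### 2.2 Preliminaries

**Definition 2.** For $n,u>0$, let

$$\Gamma(n,u)=\max_{\nu\ge1}\Big\{\mu_\nu\wedge\frac{\sqrt{\nu u}+u}{n}\Big\}.$$

Let $\nu(n,u)$ be the number of indices $\nu$ with $\mu_\nu>(\sqrt{\nu u}+u)/n$.

These indices form a finite initial segment, and $\nu(n,u)$ is nondecreasing in $n$. With $m=\nu(n,u)$, the definitions give

$$\sup_{\theta\in\mathcal E}\sum_{k>m}\theta_k^2\le\mu_{m+1}\le\Gamma(n,u),\qquad\text{and}\qquad\frac{\sqrt{mu}+u}n\le\Gamma(n,u)\ \text{ if }m\ge1. \tag{3}$$

**Definition 3.** For $N\ge0$, $U>0$ and $a\ge1$, let

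$$\Lambda(N,U)=\int_0^12x\,\Gamma(ne^{Nx},U)\,dx,\qquad R(a)=\Lambda(L/a,\,L+a).$$

We will show that the minimax separation rate is given by

$$\boxed{\ \psi^2=\Delta\,\Gamma(n,u_\Delta)+(s\wedge\Delta)\int_0^12x\,\Gamma\big(ne^{xL/\ell},\,L+\ell\big)\,dx\ } \tag{4}$$

The second term equals $(s\wedge\Delta)R(\ell)$. The following elementary facts are used repeatedly.

**Lemma 1.** *Let $b\ge1$ and $t\ge0$. The functions $\Gamma$ and $\Lambda$ are nonincreasing in their first argument and nondecreasing in their second. Moreover:*

(a) *$\Gamma(n,bu)\le\Gamma(n/b,u)\le b\,\Gamma(n,u)$. If $u\le1$, then $\frac12\Gamma(n/\sqrt u,1)\le\Gamma(n,u)\le\Gamma(n/\sqrt u,1)$.*

(b) *$\Lambda(N/b,U)\le b^2\Lambda(N,U)$ and $\Lambda(N,U)\le e^t\Lambda(N+t,U)$. Also $\Gamma(ne^N,U)\le\Lambda(N,U)\le\Lambda(0,U)=\Gamma(n,U)$.*

(c) *$R$ is nondecreasing and $R(ba)\le b^3R(a)$.*

(d) *If $N=2^I$ for an integer $I\ge0$, and $\gamma_i=\Gamma(ne^{2^i},U)$, then $\Lambda(N,U)\asymp N^{-2}\sum_{i=0}^I4^i\gamma_i$.*

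### 2.3 Lower bound

**Theorem 1.** *For every $\eta\in(0,1)$ there is $c_\eta>0$ such that $\mathcal R(c_\eta\psi)\ge1-\eta$.*

The main step concerns a single column. For a finite measure $\Pi$ on $\mathcal E$, write $\mathcal L_\Pi=\int(dP_\theta/dP_0)\,\Pi(d\theta)$.

**Proposition 1.** *Let $1\le a\le U$, $\kappa\in(0,1]$ and $B\ge\sinh^2(\kappa a)$. There are finitely supported measures $\Pi_+,\Pi_-$ on $\mathcal E$, of masses $1+B$ and $B$, such that:*

(i) *every $\theta$ in their supports satisfies $\|\theta\|^2\gtrsim\kappa^2\Lambda(U/a,U)$;*

(ii) *$\|\mathcal L_{\Pi_+}-\mathcal L_{\Pi_-}-1\|_{L^2(P_0)}\le e^{-U}$.*

Thus a unit mass at zero can be hidden among nonzero signals. The measures are mixtures along a curve of priors, built so that every dyadic scale contributes energy while the ellipsoid constraint is charged only once.

### 2.4 Upper bound

Adding and subtracting independent Gaussian noise produces two independent copies of the data, with $n/2$ in place of $n$. By Lemma 1, this changes all our rates by at most a constant factor. In this section and in Section 5.1, we therefore assume that two independent copies $X,X'$ with sample size $n$ are available.

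#### 2.4.1 A statistic for one component

Define the *weighted degree* of the monomial $\prod_ix_i^{\alpha_i}$ to be $\sum_i2^i\alpha_i$, and write $|x|=\sum_ix_i$.

**Lemma 2.** *Let $N=2^I$, let $G_0,\dots,G_I>0$, and put $\rho=N^{-2}\sum_i4^iG_i$. There is a real polynomial $g$ of weighted degree at most $2N$ such that*

$$\frac1{30}\cdot\frac{|x|}{|x|+\rho}\le g(x)\le\frac{|x|}{|x|+\rho}\qquad\text{for all }x\in\prod_{i=0}^I[0,G_i].$$

The way costs combine in $\rho$ resembles Ambainis's quantum search with variable times [1], and the related bounds on approximate degree in [3]. Those results concern Boolean inputs. We need a multiplicative approximation on a whole box, and we give a direct proof.

**Proposition 2.** *There are universal constants $0<c_0\le1\le C_0$ with the following property. Let $N$ be a power of two, $q\ge1$ an integer, and $U\ge Nq$. Put $m=\nu(ne^N,U)$ and $\Lambda=\Lambda(N,U)$, so that $\mu_{m+1}\le\Lambda$. There is a statistic $\hat h$ of one column such that $E_0\hat h=1$ and, for every $\theta\in\mathcal E$,*

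$$-e^{-U}\le E_\theta\hat h\le\exp\Big\{-c_0q\Big(1\wedge\frac{\|\theta_{\le m}\|^2}{\Lambda}\Big)\Big\},\qquad E_\theta\hat h^2\le e^{C_0Nq}.$$

The statistic is an unbiased estimate of $(1-g)^q$. It is set to zero when a $\chi^2$ statistic of the low frequencies exceeds a threshold.

#### 2.4.2 Counting in the sparse regime

**Proposition 3.** *Let $r$ be an integer with $1\le r\le s_*\wedge(p-s)$. Let $\delta\in(0,1)$ and $a=\log(es_*/(r\delta))$. There is a test with Type I error at most $\delta$ on $\mathscr T_s$, and Type II error at most $\delta$ at every $\Theta\in\mathscr T_p$ with $\lambda_{(s+r)}\ge CR(a)$.*

When $a\gtrsim L$, the test counts large $\chi^2$ statistics. Otherwise it sums $1-\hat h$ over the columns.

#### 2.4.3 Many weak components in the dense regime

**Proposition 4.** *Let $\Delta>s_*$, $\delta\in(0,1)$ and $\tau=s_*R(1)+\Delta\Gamma(n,u_\Delta)$. There is a test with Type I error at most $\delta$ on $\mathscr T_s$, and Type II error at most $\delta$ at every $\Theta\in\mathscr T_{s+\Delta}$ with $\sum_j(\lambda_j\wedge R(1))\ge C_\delta\tau$.*

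Combining these tests gives the matching upper bound.

**Theorem 2.** *For every $\eta\in(0,1)$ there is $C_\eta$ such that $\mathcal R(C_\eta\psi)\le\eta$. A single test achieves this bound for all $\Delta\le s_*$ simultaneously.*

### 2.5 Special cases

Put $U=L+\ell$. Lemma 1(b) always gives $\Lambda(N,U)\gtrsim\Gamma(n,U)/(1+N)^2$. The reverse inequality holds whenever $\Gamma(ne^t,U)$ decays exponentially in $t$ relative to $\Gamma(n,U)$. In that case (4) reduces to (2).

#### 2.5.1 Group sparsity

Take $\mu_1=\dots=\mu_d=\infty$ and $\mu_{d+1}=0$, so that the columns are arbitrary vectors in $\mathbb R^d$. Then

$$\psi^2\asymp\frac\Delta n\Big(\sqrt{du_\Delta}+u_\Delta\Big)+\frac{s\wedge\Delta}n\cdot\frac{\ell^2}{U^2}\Big(\sqrt{dU}+U\Big).$$

For $d=1$ this recovers the rates of [8]. For $s\asymp\Delta\ge p^{1/2+\delta}$ with fixed $\delta>0$, it becomes

$$\psi^2\asymp\frac sn\Big(\frac{\sqrt d}{\log^{3/2}p}+\frac1{\log p}\Big).$$

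Detecting one group requires energy $\sqrt d/n$. For large groups, counting therefore needs less energy per group by a factor $\log^{3/2}p$. The corresponding gain for scalars is $\log p$.

#### 2.5.2 Sobolev

Let $\mu_k=k^{-2\alpha}$ and $\log(ep)\le n$. With constants depending on $\alpha$, the rate is (2) with

$$\Gamma(n,u)\asymp(\sqrt u/n)^{4\alpha/(4\alpha+1)}+u/n.$$

For $s\asymp\Delta\ge p^{1/2+\delta}$, this gives

$$\psi^2\asymp s\,n^{-\frac{4\alpha}{4\alpha+1}}(\log p)^{-\frac{6\alpha+2}{4\alpha+1}}+\frac s{n\log p}.$$

The detection rate for the same $\Delta$ is smaller by a power of $p$.

#### 2.5.3 Slow decay

Let $\mu_k=\log^{-2}(ek)$, $s=\Delta=p/2$ and $n=\log^3p$. Then $\Gamma(ne^t,U)\asymp(t+\log n)^{-2}$, and (4) gives

$$\psi^2\asymp\frac{p\log\log p}{\log^2p}.$$

Formula (2) gives only $p/\log^2p$. So does the largest single term of the sum in Lemma 1(d). The averaging over scales in (4) is therefore necessary.

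## 3 Adaptive confidence balls

The size of an honest confidence set is governed by a testing problem [18, 21]. For $s\ge1$, let

$$\epsilon_s^2=s\max_{\nu\ge1}\Big\{\mu_\nu\wedge\frac{\nu+\log(ep/s)}n\Big\}.$$

This is the usual squared estimation rate on $\mathscr T_s$; compare [19]. Fix $\eta\in(0,1/4)$. Call $r$ *attainable* if some confidence set covers every $\Theta\in\mathscr T_{s+\Delta}$ with probability at least $1-\eta$, and has diameter at most $r$ with probability at least $1-\eta$ under every $\Theta\in\mathscr T_s$.

**Corollary 1.** *Every attainable $r$ satisfies $r^2\ge c_\eta\Delta\Gamma(n,u_\Delta)$. Some $r$ with $r^2\le C_\eta\{\epsilon_s^2+\Delta\Gamma(n,u_\Delta)\}$ is attained by a ball. Hence a diameter of order $\epsilon_s$ is attainable if and only if $\Delta\Gamma(n,u_\Delta)=O(\epsilon_s^2)$.*

For Sobolev components with $\log(ep)\le n^{1/(2\alpha+1)}$, the condition reads

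$$\Delta\lesssim s\,\big(n^{1/(2\alpha+1)}/u_\Delta\big)^{2\alpha/(4\alpha+1)}.$$

Adaptation is thus possible over a range of sparsities that grows polynomially in $n$. For scalar components with $\Delta\le p^{1/2-\delta}$, it is possible only if $\Delta\lesssim s$.

## 4 Discussion

Our results concern rates, and we do not identify sharp constants. The noise level and the space $\mathcal H$ are assumed known. We also do not treat adaptation to $\Delta$ beyond $s_*$. Such adaptation cannot be free in general, since it carries an iterated logarithmic cost for Sobolev components already when $s=0$ [13, 15]. It would be interesting to extend (4) to regression with a random design, as [9] does in part for linear components.

## 5 Proofs

### 5.1 Minimax upper bounds

**Proof of Lemma 2.** Write $t_i=2^i$. For $x$ in the box and $|z|<1$, define

$$H_x(z)=\sum_it_i\Big[(G_i-x_i)\frac{1-z^{t_i}}{1+z^{t_i}}+x_i\frac{1+z^{t_i}}{1-z^{t_i}}\Big]=\sum_it_iG_i\frac{1-z^{t_i}}{1+z^{t_i}}+\sum_i\frac{4t_ix_iz^{t_i}}{1-z^{2t_i}}.$$

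The first expression shows that $H_x$, and hence $1/H_x$, has positive real part. The second shows that $H_x(0)$ does not depend on $x$, and that $x_i$ always appears with a factor $z^{t_i}$. Consequently

$$1/H_x(z)=\sum_{k\ge0}\beta_k(x)z^k,$$

where $\beta_k$ is a real polynomial of weighted degree at most $k$.

By the Herglotz representation theorem, there is a finite positive measure $\sigma_x$ on the unit circle with

$$\frac1{H_x(z)}=\int\frac{1+z\zeta}{1-z\zeta}\,\sigma_x(d\zeta).$$

Its mass is $\beta_0(x)$, and $2\int\zeta^k\,d\sigma_x=\beta_k(x)$ for $k\ge1$. Fix $z=e^{-1/N}$ and set

$$Q(x)=(1-z^2)\int\Big|\sum_{k<N}z^k\zeta^k\Big|^2d\sigma_x=\int\big|1-e^{-1}\zeta^N\big|^2\,\frac{1-z^2}{|1-z\zeta|^2}\,d\sigma_x .$$

By the first expression, $Q$ is a fixed linear combination of $\beta_0,\dots,\beta_{N-1}$. So it has weighted degree less than $N$. The second expression contains the Poisson kernel, whose integral is $1/H_x(z)$. Hence

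$$(1-e^{-1})^2\le Q(x)H_x(z)\le(1+e^{-1})^2.$$

Finally,

$$H_x(z)=\sum_it_iG_i\tanh\frac{t_i}{2N}+\sum_i\frac{2t_ix_i}{\sinh(t_i/N)}.$$

Since $t_i\le N$, this lies between $\frac25N(\rho+|x|)$ and $2N(\rho+|x|)$. Therefore $\frac16\le N(\rho+|x|)Q(x)\le5$, and $g(x)=N|x|Q(x)/5$ has the required properties. ∎

**Proof of Proposition 2.** The inequality $\mu_{m+1}\le\Lambda$ follows from (3) and Lemma 1(b).

*Blocks.* Write $N=2^I$. For $0\le i\le I$, let $\gamma_i=\Gamma(ne^{2^i},U)$ and $m_i=\nu(ne^{2^i},U)$. Put $m_{-1}=0$ and

$$J_i=\{k:m_{i-1}<k\le m_i\},\qquad x_i=\sum_{k\in J_i}\theta_k^2.$$

Then $|x|=\|\theta_{\le m}\|^2$. Set $G_i=\gamma_{i-1}$ for $i\ge1$, and $G_0=K\gamma_0$ for a large universal constant $K$ chosen below. By (3), $x_i\le G_i$ for $i\ge1$. Also, for every nonempty block,

$$\sqrt{|J_i|U}+U\le ne^{2^i}\gamma_i\le ne^{2^i}G_i. \tag{5}$$

Only $x_0$ can leave the box. Write $y=x_0/G_0$.

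Let $g$ be the polynomial of Lemma 2. Lemma 1(d) gives $\rho\le CK\Lambda$. The polynomial $\Phi=(1-g)^q$ has weighted degree at most $D=2Nq\le2U$, and $\Phi(0)=1$. On the box,

$$0\le\Phi(x)\le\exp\{-c_0q(1\wedge|x|/\Lambda)\}, \tag{6}$$

where $c_0\le1$ depends only on $K$.

*An unbiased estimate.* Let $W$ have independent $N(0,n^{-1})$ entries. Define

$$\tilde x_i=\sum_{k\in J_i}(X_k+\mathrm iW_k)^2,\qquad\hat\Phi=E[\Phi(\tilde x)\mid X].$$

This is real, by the symmetry of $W$. The variables $\xi_k=X_k-\theta_k+\mathrm iW_k$ are independent and rotation invariant in $\mathbb C$. Every nonconstant monomial in them has mean zero, so $E_\theta\hat\Phi=\Phi(x)$. By Jensen's inequality, $\|\hat\Phi\|_2\le\|\Phi(\tilde x)\|_2$, where $\|\cdot\|_b$ denotes the $L^b$ norm.

We have $\tilde x_i=x_i+2\sum_{J_i}\theta_k\xi_k+\sum_{J_i}\xi_k^2$. The real and imaginary parts of $n\sum_{J_i}\xi_k^2$ are each distributed as a difference of two independent $\chi^2_{|J_i|}$ variables. For a nonempty block and $2\le b\le4U$, (5) and (10) therefore give

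$$\|\tilde x_i\|_b\lesssim x_i+\sqrt{x_iU/n}+(\sqrt{|J_i|U}+U)/n\lesssim x_i+e^{2^i}G_i. \tag{7}$$

For an empty block, $\tilde x_i=0$.

Expand $\Phi$ in Chebyshev polynomials:

$$\Phi(x)=\sum_\alpha a_\alpha\prod_iT_{\alpha_i}(1-2x_i/G_i).$$

Only indices with $\sum_i2^i\alpha_i\le D$ occur. Their number is at most $2^D\prod_i(1-2^{-2^i})^{-1}\le3\cdot2^D$. Since $|\Phi|\le1$ on the box, orthogonality gives $|a_\alpha|\le2^{\#\{i:\alpha_i>0\}}\le2^D$.

The three-term recurrence gives $|T_k(1-2w)|\le(3+4|w|)^k$ for complex $w$. The blocks are independent, so (7) with $b=2\alpha_i$ yields

$$\Big\|\prod_iT_{\alpha_i}(1-2\tilde x_i/G_i)\Big\|_2\le(1\vee y)^{\alpha_0}\prod_i(Ce^{2^i})^{\alpha_i}.$$

Summing over $\alpha$, we obtain

$$\|\hat\Phi\|_2\le e^{C_1D}(1\vee y)^D, \tag{8}$$

where $C_1$ does not depend on $K$.

*Thresholding.* Let $A=A_{m_0,U}$ be the event of Lemma 3, computed from the second copy $X'$. Define

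$$\hat h=\mathbf 1_A\,\hat\Phi/P_0(A).$$

Then $P_0(A)\ge1/2$ and $E_0\hat h=1$.

If $y\le1$, then $E_\theta\hat h=\Phi(x)P_\theta(A)/P_0(A)\in[0,\Phi(x)]$. Both claims follow from (6) and (8).

If $y>1$ and $K\ge4e$, Lemma 3 and (5) give $P_\theta(A)\le\exp\{-KUy/(64e)\}$. By (8) and $\log y\le y$,

$$E_\theta\hat h^2\le4\exp\{-KUy/(64e)+4C_1U+4Uy\}\le e^{-2U}$$

for $K$ large enough. Hence $|E_\theta\hat h|\le e^{-U}\le e^{-c_0q}$, and both claims hold again. ∎

**Proof of Proposition 3.** Note that $a\ge1$ and $s_*/r=\delta e^{a-1}$. Put $c_1=c_0/(16C_0)$.

**Case 1: $a\ge c_1L$.** Let $u=5a$ and $m=\nu(n,u)$. Let $T$ be the number of columns for which the event $A_{m,u}$ of Lemma 3 fails. Write $\alpha=P_0(A_{m,u}^c)\le e^{-u}$. Reject when

$$T>s+(p-s)\alpha+r/2.$$

Under the null, $T$ is stochastically at most $s+\mathrm{Bin}(p-s,\alpha)$. By Chebyshev's inequality, the Type I error is at most $4pe^{-u}/r^2$.

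Now suppose $\lambda_{(s+r)}\ge65\Gamma(n,u)$. By (3), there are $s+r$ columns with $\|(\Theta_j)_{\le m}\|^2\ge64\Gamma(n,u)$. By Lemma 3 and (3), each of them is counted with probability at least $1-e^{-u}$. Every other column is counted with probability at least $\alpha$. Thus $T$ is stochastically at least $s+r-V+V'$, where

$$V\sim\mathrm{Bin}(s+r,e^{-u}),\qquad V'\sim\mathrm{Bin}(p-s-r,\alpha).$$

Since $\alpha\le1/8$, this quantity exceeds the threshold when $V<r/8$ and $|V'-EV'|<r/4$. By Markov's and Chebyshev's inequalities, the Type II error is at most

$$\Big(\frac{8(s+r)}r+\frac{16p}{r^2}\Big)e^{-u}\le32(s_*/r)^2e^{-5a}\le\delta.$$

The same bound covers the Type I error. Finally, Lemma 1 gives $\Gamma(n,5a)\le5e^{L/a}R(a)\lesssim R(a)$.

**Case 2: $a<c_1L$.** Here $L\ge16a$. Hence $s_*=s$ and $p\le2s^2e^{-L}$. Put $q=\lceil3a/c_0\rceil\le4a/c_0$. Let $N$ be the largest power of two with $C_0Nq\le L/4$. It exists by the choice of $c_1$, and $N\gtrsim L/a$. Therefore $\Lambda:=\Lambda(N,L)\lesssim R(a)$.

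Apply Proposition 2 with $U=L$ to each column. Reject when

$$T=\sum_j(1-\hat h_j)>s+r/2.$$

Under the null, $ET\le s(1+e^{-L})\le s+r/4$. If $\lambda_{(s+r)}\ge2\Lambda$, then $s+r$ columns satisfy $\|(\Theta_j)_{\le m}\|^2\ge\Lambda$. Every summand of $T$ has nonnegative mean, so

$$ET\ge(s+r)(1-e^{-3a})\ge s+3r/4.$$

In both situations $\operatorname{Var}T\le pe^{L/4}$. Each error probability is therefore at most

$$16pe^{L/4}/r^2\le32(s/r)^2e^{-3L/4}\le\delta.\qquad∎$$

**Proof of Proposition 4.** Write $\rho=R(1)$. Apply Proposition 2 with $q=1$, $U=1+L$, and $N$ the largest power of two with $C_0N\le C_0+L$. Then $N\gtrsim L$, so $\mu_{m+1}\le\Lambda(N,U)\lesssim\rho$. Let $M=\nu(n,u_\Delta)$ and define

$$T_1=\sum_j(1-\hat h_j),\qquad T_2=\sum_j\sum_{m<k\le M}\Big(X_{k,j}^2-\frac1n\Big),\qquad T=\rho T_1+T_2.$$

Both $T_1$ and $T_2$ have nonnegative mean. Under the null, $ET_1\le2s$ and $ET_2\le s\mu_{m+1}$, so $ET\lesssim\tau$.

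For every $\Theta\in\mathscr T_{s+\Delta}$, Proposition 2 gives

$$\rho\,ET_1\gtrsim\sum_j\big(\rho\wedge\|(\Theta_j)_{\le m}\|^2\big).$$

The mean of $T_2$ is the energy in rows $m<k\le M$. By (3), the energy in rows $k>M$ is at most $(s+\Delta)\Gamma(n,u_\Delta)\le2\tau$. Hence

$$\sum_j(\lambda_j\wedge\rho)\le C\,ET+2\tau .$$

Next, $\operatorname{Var}T_1\lesssim pe^L\le2s_*^2$. If $M=0$, then $T_2=0$. Otherwise, $u_\Delta\ge p/(2\Delta^2)$ and (3) give $1/n\le\sqrt{pM}/n\lesssim\tau$. It follows that

$$\operatorname{Var}T_2\le\frac{2pM}{n^2}+\frac{4ET_2}n\lesssim\tau^2+\tau ET.$$

Thus $\operatorname{Var}T\lesssim\tau^2+\tau ET$. By Chebyshev's inequality, the test that rejects when $T$ exceeds a sufficiently large multiple of $\tau$, depending only on $\delta$, has the stated properties. ∎

**Proof of Theorem 2.** Put $\bar\Delta=\Delta\wedge\lfloor s_*\rfloor$ and $\bar\ell=\log(es_*/\bar\Delta)$. We first show that

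$$\bar\Delta R(\bar\ell)\lesssim\psi^2. \tag{9}$$

If $s\ge\sqrt p$, then $\bar\Delta=s\wedge\Delta$ and $\bar\ell\le2\ell$, so (9) follows from Lemma 1(c). If $s<\sqrt p$, then $R(\bar\ell)\le\Gamma(n,1+\bar\ell)$, and there are two subcases.

- If $\Delta\le\sqrt p$, then $1+\bar\ell\lesssim u_\Delta$, which gives (9).
- If $\Delta>\sqrt p$, then $\bar\ell\le2$. Lemma 1(a) gives $\sqrt p\,\Gamma(n,1)\lesssim\sqrt{p/u_\Delta}\,\Gamma(n,u_\Delta)\lesssim\Delta\Gamma(n,u_\Delta)$, and (9) follows.

Now run the test of Proposition 3 for every power of two $r\le s_*\wedge(p-s)$, with $\delta_r=\eta r/(8s_*)$. If $\Delta>s_*$, also run the test of Proposition 4 with $\delta=\eta/4$. Reject if any of these tests rejects. The Type I error is at most $\eta/2$. For $\Delta\le s_*$, the procedure does not depend on $\Delta$.

For $r\le\bar\Delta$, the quantity $a_r=\log(es_*/(r\delta_r))$ is at most $C_\eta\bar\ell\,(1+\log(\bar\Delta/r))$. Summing over powers of two and using Lemma 1(c),

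$$\sum_{r\le\bar\Delta}rR(a_r)\le C_\eta\bar\Delta R(\bar\ell).$$

Take $\Theta\in\mathscr T_{s+\Delta}$ with $d_s(\Theta)\ge K\psi$. If $\lambda_{(s+r)}\ge CR(a_r)$ for some power of two $r\le\bar\Delta$, the Type II error is at most $\eta/8$. Otherwise,

$$\sum_{j=s+1}^{s+\bar\Delta}\lambda_{(j)}\le\sum_{r\le\bar\Delta}r\lambda_{(s+r)}\le C_\eta\bar\Delta R(\bar\ell).$$

When $\Delta\le s_*$, the left side equals $d_s(\Theta)^2$. This contradicts (9) once $K$ is large in terms of $\eta$.

When $\Delta>s_*$, we have $\bar\ell\le2$. The last display then gives $\lambda_{(s+\bar\Delta)}\le C_\eta R(1)$, and so

$$K^2\psi^2\le d_s(\Theta)^2\le C_\eta\psi^2+C_\eta\sum_j(\lambda_j\wedge R(1)).$$

Also $\tau\lesssim\psi^2$ by (9). For $K$ large, Proposition 4 applies and the Type II error is at most $\eta/4$. ∎

### 5.2 Minimax lower bounds

**Proof of Proposition 1.** Let $N=2^I$ be the largest power of two not exceeding $U/a$. Put $D=\lceil32U\rceil$ and $\phi_0=\kappa a/D$. Then $\kappa/66\le N\phi_0\le1$.

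For $0\le i\le I$, let $\gamma_i=\Gamma(ne^{2^i},U)$, and let $\nu_i$ attain the maximum that defines it. Thus

$$\gamma_i\le\mu_{\nu_i},\qquad n\gamma_i\le e^{-2^i}\big(\sqrt{\nu_iU}+U\big).$$

*A curve of priors.* Define the even trigonometric polynomials

$$F_i(\phi)=\prod_{0\le k<i}\cos^2(2^{k-1}\phi),\qquad w_i=F_i-F_{i+1}=F_i\sin^2(2^{i-1}\phi).$$

For real $\phi$ we have $w_i\ge0$ and $\sum_iw_i\le1$, and $w_i(0)=0$. Set

$$v_k(\phi)=\sum_{i=0}^Iw_i(\phi)\frac{\gamma_i}{\nu_i}\mathbf 1\{k\le\nu_i\}.$$

Let $\pi_\phi$ be the law of $\theta_k=\pm\sqrt{v_k(\phi)}$ with independent uniform signs. It is supported on $\mathcal E$, because

$$\sum_kv_k/\mu_k\le\sum_iw_i\gamma_i/\mu_{\nu_i}\le1.$$

Let $\phi\in[\phi_0,\pi]$. We have $1-F_{i+1}(\phi)\ge\max_{k\le i}\sin^2(2^{k-1}\phi)$. If $2^i\phi\le\pi$, take $k=i$ to get the lower bound $4^i\phi^2/\pi^2$. Otherwise some $k<i$ has $2^k\phi\in[\pi/2,\pi]$, which gives the lower bound $1/2$. In both cases $1-F_{i+1}(\phi)\ge4^i\phi_0^2/\pi^2$.

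Sum by parts, with the convention $\gamma_{I+1}=0$. Under $\pi_\phi$,

$$\|\theta\|^2=\sum_i\gamma_iw_i=\sum_i(\gamma_i-\gamma_{i+1})(1-F_{i+1})\gtrsim\phi_0^2\sum_i4^i\gamma_i\gtrsim\kappa^2\Lambda(U/a,U).$$

The last step uses Lemma 1(d). So any mixture of these priors satisfies (i).

*Analyticity.* Let $\mathsf H_j$ be the orthonormal Hermite polynomials. The likelihood ratio of $\pi_\phi$ is

$$\mathcal L(\phi)=\prod_k\sum_{j\ge0}\frac{(nv_k(\phi))^j}{\sqrt{(2j)!}}\,\mathsf H_{2j}(\sqrt nX_k),$$

where only finitely many factors differ from one. This formula defines an even, $2\pi$-periodic, entire function of $\phi$ with values in $L^2(P_0)$. It satisfies $\mathcal L(0)=1$ and

$$\|\mathcal L(\phi)\|^2=\prod_k\cosh(n|v_k(\phi)|).$$

Suppose $|\operatorname{Im}\phi|\le1/4$. Since $|\cos z|$ and $|\sin z|$ are at most $e^{|\operatorname{Im}z|}$, we have $|w_i(\phi)|\le e^{2^{i-1}}$. Hence $n|v_k|\le b_k+b_k'$, where

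$$b_k=\sum_ie^{-2^{i-1}}\sqrt{U/\nu_i}\,\mathbf 1\{k\le\nu_i\},\qquad b_k'=\sum_ie^{-2^{i-1}}(U/\nu_i)\,\mathbf 1\{k\le\nu_i\}.$$

Because $\sum_ie^{-2^{i-1}}\le2$, the triangle inequality gives $\sum_kb_k^2\le4U$ and $\sum_kb_k'\le2U$. From $\log\cosh(b+b')\le b^2/2+b'$, we get $\|\mathcal L(\phi)\|\le e^{2U}$ on this strip.

Shifting the contour, the $j$th Fourier coefficient of $\mathcal L$ has norm at most $e^{2U-|j|/4}$. So, uniformly in real $\phi$, the function $\mathcal L(\phi)$ is within $8e^{2U-D/4}$ of a polynomial of degree $D$ in $\cos\phi$.

*Extrapolation.* Let $\cos\phi^{(0)},\dots,\cos\phi^{(D)}$, with $\phi^{(r)}\in[\phi_0,\pi]$, be the extreme points of the Chebyshev polynomial of degree $D$ for the interval $[-1,\cos\phi_0]$. Let $\omega_r$ be the Lagrange weights that recover the value at $1$ of a polynomial of degree $D$ from its values at these points. They sum to one and alternate in sign. Therefore

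$$\sum_r|\omega_r|=T_D\big(1+2\tan^2(\phi_0/2)\big)=\cosh\big(2D\operatorname{arsinh}\tan(\phi_0/2)\big)\le\cosh(2\kappa a).$$

It follows that the negative weights have total mass at most $\sinh^2(\kappa a)\le B$.

Put $\Pi_\pm=\sum_r\omega_r^\pm\pi_{\phi^{(r)}}$, and add the same multiple of $\pi_{\phi_0}$ to both so that their masses are $1+B$ and $B$. The weights reproduce the polynomial part of $\mathcal L$ exactly. Hence

$$\|\mathcal L_{\Pi_+}-\mathcal L_{\Pi_-}-1\|\le(1+\cosh2\kappa a)\,8e^{2U-D/4}\le16e^{-4U}\le e^{-U}.\qquad∎$$

**Proof of Theorem 1.** It suffices to prove the lower bound for each term of (4) separately. Given two priors on $\Theta$, the risk is at least one, minus the total variation distance between the two mixtures, minus the probabilities that the priors leave their respective hypotheses.

**The second term.** Assume $s\ge1$. If $\Delta>s$, replacing $\Delta$ by $s$ shrinks the alternative and does not decrease $(s\wedge\Delta)R(\ell)$. So we may assume $\Delta\le s$. Let $K\ge16$ be large, depending on $\eta$, and set

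$$B=\frac s{K\Delta},\qquad\kappa=\frac1{2\sqrt K},\qquad U=2(L+\ell)+3\log K.$$

By convexity, $\sinh^2(\kappa\ell)\le4\kappa^2\sinh^2(\ell/2)\le4\kappa^2s/\Delta=B$. Apply Proposition 1 with $a=\ell$, and define the probability measures

$$\pi^{(0)}=\frac{\delta_0+\Pi_-}{1+B},\qquad\pi^{(1)}=\frac{\Pi_+}{1+B}.$$

Their likelihood ratios differ by at most $e^{-U}$ in $L^2(P_0)$. By Lemma 1(b), every draw from $\pi^{(1)}$ has squared norm at least $\rho:=c_\eta R(\ell)$.

*Case 1: $\Delta<K\sqrt s$ or $s>p/4$.* Then $\log s\le2\ell+2\log K$ or $\log s\le L+\log4$. In either case $U\ge\log(Ks)$.

Under prior $i\in\{0,1\}$, draw the first $s+\Delta$ columns independently from $\pi^{(i)}$, and set the others to zero. The total variation distance is at most $(s+\Delta)e^{-U}/2\le1/K$. Under prior 1, we always have $\Theta\in\mathscr T_{s+\Delta}$ and $d_s(\Theta)^2\ge\Delta\rho$.

Under prior 0, the number of zeros among these columns is $Z\sim\mathrm{Bin}(s+\Delta,1/(1+B))$. The null holds when $Z\ge\Delta$.

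- If $s\ge\sqrt K\Delta$, then $EZ\ge\sqrt K\Delta/2\ge2\Delta$. Chebyshev's inequality gives $P(Z<\Delta)\le4/EZ\le8/\sqrt K$.
- If $s<\sqrt K\Delta$, the expected number of nonzero columns is at most $2sB\le2s/\sqrt K$. Markov's inequality gives $P(Z<\Delta)\le2/\sqrt K$.

*Case 2: $\Delta\ge K\sqrt s$ and $s\le p/4$.* Put $t=(s+\Delta/2)/p\le3/8$. Under prior $i$, draw all $p$ columns independently from $(1-t)\delta_0+t\pi^{(i)}$.

Both column laws have density at least $1/2$ with respect to $P_0$. Their $\chi^2$ divergence is therefore at most $2t^2e^{-2U}$. Since $2pt^2e^{-2U}\le5e^{L-2U}\le K^{-2}$, the product laws are within $1/K$ in total variation.

Under prior 1, the number of nonzero columns has mean $s+\Delta/2$ and variance at most $2s$. With probability at least $1-32/K^2$, it lies in $[s+\Delta/4,\,s+3\Delta/4]$. On that event, $\Theta\in\mathscr T_{s+\Delta}$ and $d_s(\Theta)^2\ge\Delta\rho/4$.

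Under prior 0, the mean is $s(s+\Delta/2)/(s+K\Delta)\le s-\Delta/2$ and the variance is at most $s$. So the null holds with probability at least $1-4/K^2$.

In both cases, taking $K$ large gives $\mathcal R(\varepsilon)\ge1-\eta$ for $\varepsilon^2=\Delta\rho/4$.

**The first term.** Write $u=u_\Delta$ and $\Gamma=\Gamma(n,u)$.

Suppose first that $s\le p/2$. We use the standard detection argument [2, 10, 15]. Under both priors, let the first $s$ columns equal $(\sqrt\Gamma,0,0,\dots)$. Under prior 0 the other columns vanish.

Under prior 1, choose a uniform set $S$ of $\Delta$ other columns. Give them independent entries $\pm\sqrt{\kappa\Gamma/\nu}$ in rows $k\le\nu$, where $\nu$ attains $\Gamma$ and $\kappa\le1/2$. Then $\Theta\in\mathscr T_{s+\Delta}$ and $d_s(\Theta)^2=\kappa\Delta\Gamma$.

We have $\nu\log\cosh(\kappa n\Gamma/\nu)\le\kappa^2u/2+\kappa u\le2\kappa u$. Let $S'$ be an independent copy of $S$. The moment generating function of a hypergeometric variable is at most that of the corresponding binomial variable [12, Theorem 4]. Hence

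$$1+\chi^2\le Ee^{2\kappa u|S\cap S'|}\le\exp\Big\{\frac{\Delta^2}{p-s}(e^{2\kappa u}-1)\Big\}\le e^{4\kappa}.$$

The last step uses $(1+x)^{2\kappa}\le1+2\kappa x$. Taking $\kappa$ small proves the bound.

Now suppose $s>p/2$. Then $\Delta<s$ and $u\lesssim L\le2\log p$. It suffices to show $\Gamma\lesssim R(\ell)$, since the second term then dominates.

If $\Delta\le p^{3/4}$, then $\ell\gtrsim L$, and Lemma 1 gives $R(\ell)\gtrsim\Gamma(n,L+\ell)\gtrsim\Gamma$. If $\Delta>p^{3/4}$, then $u\le p^{-1/2}$, and Lemma 1 gives

$$\Gamma\le\Gamma(np^{1/4},1)\le\Lambda(L/8,1)\le64\Lambda(L,1)\le64R(\ell).\qquad∎$$

### 5.3 Confidence balls

**Proof of Corollary 1.** Suppose $r$ is attainable. Reject the hypothesis $\Theta=0$ when the confidence set misses $0$ or has diameter larger than $r$. Against $\Theta\in\mathscr T_\Delta$ with $\|\Theta\|>r$, this test has risk at most $3\eta<1$. Theorem 1 with $s=0$ gives the lower bound.

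For the upper bound, Lemma 1(a) gives

$$R(1)\le\Gamma(n,1)\int_0^12x\big(1+(1+L)e^{-Lx}\big)\,dx\lesssim\Gamma(n,1).$$

Also $(s\wedge\Delta)\ell^3\lesssim s$ and $s\Gamma(n,1)\le\epsilon_s^2$. By Lemma 1(c), it follows that $\psi^2\lesssim\epsilon_s^2+\Delta\Gamma(n,u_\Delta)$.

Let $\nu$ be the number of indices $k$ with $\mu_k>(k+\log(ep/s))/n$. Let $\hat\Theta_s$ keep the first $\nu$ rows of $X$ and, within them, the $s$ columns of largest norm. Compare it with the first $\nu$ rows of the nearest point of $\mathscr T_s$ to $\Theta$. Restricting to the union of the two supports gives

$$\|\hat\Theta_s-\Theta\|\le3d_s(\Theta)+\sqrt{s\mu_{\nu+1}}+2\max_{|S|\le2s}\Big(\sum_{j\in S}\sum_{k\le\nu}(X_{k,j}-\theta_{k,j})^2\Big)^{1/2}.$$

By (10) and a union bound, the right side is at most $3d_s(\Theta)+C_\eta\epsilon_s$ with probability at least $1-\eta/2$.

Run the test of Theorem 2 with risk $\eta/2$. If it accepts, report the ball around $\hat\Theta_s$ of radius $C_\eta(\epsilon_s+\psi)$. Otherwise, report the ball around $\hat\Theta_{s+\Delta}$ of radius $C_\eta\epsilon_{s+\Delta}$.

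Let $\Theta\in\mathscr T_{s+\Delta}$. The second ball covers $\Theta$ with probability at least $1-\eta/2$. If $d_s(\Theta)$ is below the separation of the test, so does the first ball. If it is not, the test rejects with probability at least $1-\eta/2$. Coverage follows. On $\mathscr T_s$, the first ball is reported with probability at least $1-\eta/2$. ∎

## A Chi-squared tails

Let $W$ be noncentral $\chi^2_m$ with noncentrality $\zeta\ge0$. Its law is stochastically increasing in $\zeta$. By [4, Lemma 8.1], which extends [16, Lemma 1], for every $x>0$,

$$P\big\{W\ge m+\zeta+2\sqrt{(m+2\zeta)x}+2x\big\}\le e^{-x},\qquad P\big\{W\le m+\zeta-2\sqrt{(m+2\zeta)x}\big\}\le e^{-x}. \tag{10}$$

In particular, $\|\chi_m^2-m\|_b\lesssim\sqrt{mb}+b$ for $b\ge2$.

**Lemma 3.** *Let $m\ge0$, $u\ge1$ and $\sigma=\sqrt{mu}+u$. For one column, define*

$$A_{m,u}=\Big\{n\sum_{k\le m}X_k^2\le m+2\sigma\Big\},\qquad\zeta=n\|\theta_{\le m}\|^2.$$

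*Then $P_\theta(A_{m,u})\le P_0(A_{m,u})$ and $P_0(A_{m,u}^c)\le e^{-u}$. If $\zeta\ge4\sigma$, then $P_\theta(A_{m,u})\le\exp\{-u\zeta/(64\sigma)\}$.*

*Proof.* The case $m=0$ is trivial. Otherwise, the first two claims follow from stochastic monotonicity and (10). If $\zeta\ge4\sigma$, the threshold is at most $m+\zeta/2$. The lower tail bound in (10) then applies with

$$x=\frac{\zeta^2}{16(m+2\zeta)}\ge\frac{\zeta^2}{32m}\wedge\frac\zeta{64}\ge\frac{u\zeta}{64\sigma},$$

where we used $\sigma^2\ge mu$ and $\sigma\ge u$. ∎

## B Miscellaneous

**Proof of Lemma 1.** Monotonicity is immediate from the definitions.

Part (a) follows from $\sqrt{\nu bu}+bu\le b(\sqrt{\nu u}+u)$ and, for $u\le1$, from

$$\tfrac12\sqrt u(\sqrt\nu+1)\le\sqrt{\nu u}+u\le\sqrt u(\sqrt\nu+1).$$

For (b), a change of variables gives

$$\Lambda(N/b,U)=b^2\int_0^{1/b}2x\,\Gamma(ne^{Nx},U)\,dx\le b^2\Lambda(N,U).$$

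The other inequalities in (b) follow from (a) and monotonicity. Part (c) follows from (a) and (b).

For (d), write $\Lambda(N,U)=N^{-2}\int_0^N2t\,\Gamma(ne^t,U)\,dt$. The integral over $[0,1]$ lies between $\gamma_0$ and $e\gamma_0$. For $1\le i\le I$, the integral over $[2^{i-1},2^i]$ lies between $3\cdot4^{i-1}\gamma_i$ and $3\cdot4^{i-1}\gamma_{i-1}$. Summing these bounds gives the claim. ∎
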